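\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\begin{document}

\begin{titlepage}
\vspace*{5em}
\begin{center}
{\Large\textbf{Entropy Production at the Horizon Equals the Growth of
Geometric Entropy to All Orders in 2D Quantum Gravity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2em}

\begin{abstract}
We determine the stochastic evolution of the Hubble parameter in
two-dimensional Liouville gravity with an exponential inflaton potential.
The result holds to all orders in the inverse matter central charge $1/c$
and for any slow-roll parameter $0<\epsilon<1$.
Kitamoto and Kitazawa proposed that diffusion at the horizon accounts for
the growth of the geometric entropy $S=\log Z$.
They found agreement at weak coupling and to first order in time.
We compute the late-time growth of every cumulant of $S$ from
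gauge-invariant operators.
The Fokker-Planck equation which generates them is a telegraph equation.
Its solution is a positive distribution of the entropy change, and it obeys
$\rho(S)=e^{S}\rho(-S)$.
Its entropy production therefore equals the growth of the geometric entropy
at all times, with the exact quantum coefficient.
We also count the physical states which leave the horizon.
Their von Neumann entropy independently reproduces the even part of
$\log\rho$.
The exact decay rate of the Hubble parameter thus obeys a maximum entropy
principle.
\end{abstract}

\vspace{\fill}
\end{titlepage}

\section{Introduction}

Long-wavelength fluctuations accumulate in an accelerating universe, and
they may change its expansion rate \cite{Polyakov,TW}.
Stochastic inflation describes this accumulation as a random walk
\cite{Starobinsky}.
The same universe has a horizon with a geometric entropy \cite{GH}.
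It is natural to ask whether the entropy produced by the walk is the entropy
gained by the horizon.
In two dimensions gravity is renormalizable, so the question can be posed
beyond the leading order.

For matter with central charge $c>25$, the inverse Newton's coupling is
\begin{align}
Q^2=\frac{c-25}{6}.
\end{align}
The cosmological constant operator is renormalized from $e^{\phi}$ to
$e^{\gamma_0\phi}$, where $\phi$ is the conformal mode and
$\gamma_0+\gamma_0^2/Q^2=1$ \cite{KPZ,DDK}.
Kitamoto and Kitazawa \cite{KK} described this effect by an inflaton which
rolls down an exponential potential with the slow-roll parameter
$\epsilon=1-\gamma_0\simeq 6/c$.
They compared the geometric entropy of this universe with the entropy of a
Gaussian distribution of the superhorizon conformal mode.
The two increase by
\begin{align}
\frac{2Q^2}{\gamma_0}\log\Big(1+\frac{1-\gamma_0}{\gamma_0}Ht\Big)
\qquad\text{and}\qquad
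\frac12\log(1+4Ht),
\label{KKres}
\end{align}
respectively.
At large $c$ both begin as $2Ht$, but they separate within one e-fold.
The diffusion equation was a one-loop approximation, and the late-time
discrepancy was left open.

The proposal has since been extended to four dimensions at one loop
\cite{KKM}.
In two dimensions, there are now all-order proposals for the sphere and disk
partition functions \cite{ABM,AHK}.
Inflationary perturbations in Liouville gravity were studied
semiclassically in \cite{MM,Moore}.
In ordinary stochastic inflation, the probability of climbing the potential
is known to be suppressed by the loss of de Sitter entropy \cite{LW}, and
this has been related to the fluctuation theorem \cite{TolleyWyman}.
These arguments use Gaussian noise.
The relevant events lie far in the tail, where the usual Fokker-Planck
equation can fail \cite{CGP,GGP}.
Most recently, Cotler, Ivo and Maldacena connected stochastic inflation with
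the Knizhnik-Polyakov-Zamolodchikov (KPZ) scaling of the reheating volume
\cite{CIM}.
They work in the limit of very slow roll, where the walk is Brownian.

In this paper, we find the law of the walk without expanding in the
slow-roll parameter or truncating the loop expansion.
We quantize the inflaton model of \cite{KK} with an arbitrary slope.
Let $s$ be the number of e-folds by which the comoving horizon has shrunk,
and let $S$ be the change of the geometric entropy.
Our main result is that the growth of all cumulants of $S$ is generated by
\begin{align}
\frac{1-\gamma}{2}\,\frac{\partial^2\rho}{\partial s^2}
+(2-\gamma)\,\frac{\partial\rho}{\partial s}
=\frac{2Q^2\epsilon}{1-\epsilon}\,
\frac{\partial}{\partial S}\Big(\frac{\partial\rho}{\partial S}-\rho\Big),
\qquad
\gamma+\frac{1-\epsilon}{Q^2}\gamma^2=1 .
\label{main}
\end{align}
The entropy production of this equation equals $\langle S\rangle$ for every
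$s$.
This identity replaces the first-order agreement in (\ref{KKres}).
We further show that
\begin{align}
\log\rho(S,s)=S_{\rm vN}(S,s)+\frac{S}{2}
-\frac{2-\gamma}{1-\gamma}\,s+O(\log s),
\label{main2}
\end{align}
where $S_{\rm vN}$ is the von Neumann entropy of the physical modes which
have left the horizon.
We compute it separately by counting states.

Our tools are known ones.
The rotation which separates the model into Liouville theory and a free
field was used by Martinec and Moore \cite{MM}.
The scaling of dressed operators is that of \cite{KPZ,DDK}.
It is also known that two-dimensional gravity makes renormalization group
equations second order \cite{CST,ST}.
To our knowledge, the stochastic law (\ref{main}), its exact entropy balance
and the relation (\ref{main2}) are new.

In Section 2, we construct gauge-invariant operators and obtain their
late-time behavior.
In Section 3, we derive (\ref{main}) and (\ref{main2}) and discuss the fate
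of the universe.
Section 4 contains our conclusions.
The detailed computations are placed in three appendices:
Appendix A on the dressed two-point function,
Appendix B on the telegraph equation
and Appendix C on the counting of states.

\section{Late-time solution of 2D inflationary quantum gravity}

We work in the conformal gauge with the action
\begin{align}
\int d^2x\sqrt{-\hat g}\,\Big\{\frac{Q^2}{16\pi}
\big((\partial\phi)^2+2\phi\hat R-(\partial f)^2\big)
-\Lambda e^{\gamma(\phi-\sqrt\epsilon f)}\Big\},
\qquad 0<\epsilon<1 .
\label{action}
\end{align}
The signature is $(-,+)$, so $\phi$ is timelike and the inflaton $f$ is an
ordinary scalar.
We include $f$ in $c$.
The remaining matter consists of free massless scalars and fermions with
central charge $c-1$, which we call spectators.

At tree level $\gamma=1$.
The model of \cite{KK} is then the case $\epsilon=1-\gamma_0$, after a
rescaling of $f$.
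It was used there as a classical effective theory.
Here we treat it as a quantum theory in its own right, with $\epsilon$ a
free parameter.

We rely on two standard results of the conformal gauge quantization.
The first is that an integrated operator is gauge invariant when it has
weight $(1,1)$, and that $e^{\alpha\phi+pf}$ has the free-field weight
\cite{DDK}
\begin{align}
h=\bar h=\alpha+\frac{\alpha^2-p^2}{Q^2}.
\label{weight0}
\end{align}
The second is the free-field representation of the Liouville field, which we
state below.
We use them to all orders in $1/c$, and the word ``exact'' is meant in this
sense.
The closed expressions which result are well defined for every $c>25$.

By (\ref{weight0}), the potential has weight one when $\gamma$ obeys the
second equation in (\ref{main}).
The root with a classical limit lies in $0<\gamma<1$.
We introduce the abbreviations
\begin{align}
b=1-\gamma,\qquad \sigma=\frac{Q^2\epsilon}{1-\epsilon},
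\qquad\text{so that}\qquad
Q^2+\sigma=\frac{\gamma^2}{b}.
\label{bsigma}
\end{align}

Let us first identify the geometric entropy.
At a given value of $f$, the effective cosmological constant is
$\Lambda e^{-\gamma\sqrt\epsilon f}$.
As in \cite{KK}, we define $H^2$ to be proportional to it.
On the sphere, a constant $f$ is removed from the potential by the shift
$\phi\to\phi+\sqrt\epsilon f$.
The $\phi\hat R$ term then multiplies the partition function by
$e^{Q^2\sqrt\epsilon f}$.
Up to a constant, we thus have
\begin{align}
S=\log Z=Q^2\sqrt\epsilon\,f=\frac{Q^2}{\gamma}\log\frac{H_0^2}{H^2}.
\label{geo}
\end{align}
This is the formula of \cite{KK}, with the exponent $\gamma$ of the present
model.
The normalization of $S$ is now fixed, without any reference to real-time
dynamics.

Following \cite{MM}, we rotate the fields:
\begin{align}
L=\gamma(\phi-\sqrt\epsilon f),\qquad
\Sigma=\frac{Q^2\sqrt\epsilon}{1-\epsilon}(f-\sqrt\epsilon\,\phi),
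\qquad
S=\Sigma+\frac{\sigma}{\gamma}L .
\label{rot}
\end{align}
The action becomes
\begin{align}
\int d^2x\sqrt{-\hat g}\,\Big\{
\frac{(\partial L)^2+2\gamma L\hat R}{16\pi b}-\Lambda e^{L}
-\frac{(\partial\Sigma)^2-2\sigma\Sigma\hat R}{16\pi\sigma}\Big\}.
\end{align}
So $L$ is a Liouville field with central charge $c_L=1-6(Q^2+\sigma)$, and
$\Sigma$ is a free field with central charge $1+6\sigma$.
The weight (\ref{weight0}) of $e^{xL-k\Sigma}$ is
\begin{align}
(1-b)x+bx^2+\sigma k(1-k).
\label{weight}
\end{align}

We take a flat background with null coordinates $u,\bar u$, and absorb
$\Lambda$ by a shift of $L$.
The equations of motion are solved by
\begin{align}
e^{L}=\frac{4A'(u)B'(\bar u)}{(A+B)^2},\qquad
A'=e^{\ell(u)},\qquad B'=e^{\bar\ell(\bar u)},\qquad
\Sigma=\Sigma_+(u)+\Sigma_-(\bar u).
\label{free}
\end{align}
The free-field representation states that $\ell$ and $\bar\ell$ are free
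chiral fields with the same stress tensor and background charge as $L$
\cite{Free}.
Its use for timelike $L$ is discussed in \cite{MM}.
The propagators are
\begin{align}
\langle\ell(u)\ell(0)\rangle=2b\log u,\qquad
\langle\Sigma_+(u)\Sigma_+(0)\rangle=-2\sigma\log u ,
\label{prop}
\end{align}
and $e^{x\ell-k\Sigma_+}$ has the chiral weight (\ref{weight}).
We choose the vacuum of the free fields, which is the Bunch-Davies state.

Since $e^{\ell}$ has weight one, $A$ and $B$ are scalars under the residual
gauge transformations of $u$ and $\bar u$.
They serve as physical coordinates.
With $\tau=(A+B)/2$ and $X=(A-B)/2$, we have
\begin{align}
-e^{L}du\,d\bar u=\frac{-d\tau^2+dX^2}{\tau^2}.
\label{unit}
\end{align}
We place an observer at $X=0$, with horizons at $A=0$ and $B=0$.
Our time variable is the proper time in the metric (\ref{unit}):
\begin{align}
s=\log\frac{\tau_0}{\tau}.
\end{align}
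The classical inflationary solution is $A=u$, $B=\bar u$, $\Sigma=0$.
It has the scale factor $a=(-\tau)^{-1/(1-\epsilon)}$, and hence
\begin{align}
-\frac{\dot H}{H^2}=\epsilon,\qquad
s=\log\frac{aH}{a_0H_0},\qquad S(s)-S(0)=2\sigma s .
\label{classical}
\end{align}
Thus (\ref{unit}) measures lengths in units of the local horizon size.

We next construct the operator $e^{-kS}$ at a given physical point.
Classically, (\ref{rot}) and (\ref{free}) give
\begin{align}
e^{-kS}=(-\tau)^{2k\sigma}\,e^{-k\sigma\ell-k\Sigma_+}\,
e^{-k\sigma\bar\ell-k\Sigma_-}.
\end{align}
To evaluate a chiral factor where $A(u)=\xi$, we integrate it against
$e^{\ell}\delta(\xi-A(u))$.
In the quantum theory the power of $e^\ell$ is renormalized, because the
cutoff must be fixed in the physical coordinate.
We therefore write
\begin{align}
O_k(\xi)=\int du\,\delta(\xi-A(u))\,V_k(u),\qquad
V_k=\;:\!e^{(1-\Delta_k)\ell-k\Sigma_+}\!:\;.
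\label{O}
\end{align}
Gauge invariance requires $V_k$ to have weight one.
By (\ref{weight}), this is the KPZ relation
\begin{align}
(1+b)\Delta_k-b\Delta_k^2=\sigma k(1-k).
\label{KPZ}
\end{align}
We take the root with $\Delta_0=0$, so that $O_0=1$.

It remains to fix the factor which depends on the position.
The transformations $(A,B)\to(A+X_0,B-X_0)$ and $(A,B)\to\mu(A,B)$ leave
$\phi$ and $f$ unchanged.
They must therefore leave $e^{-kS}$ unchanged at each physical point.
The first shows that the factor depends only on $\tau$.
The second multiplies each chiral operator by $\mu^{-\Delta_k}$.
Up to a normalization, the only possibility is
\begin{align}
e^{-kS}(\tau,X)=(-\tau)^{2\Delta_k}\,O_k(\tau+X)\,\bar O_k(\tau-X).
\label{scalar}
\end{align}
This operator is renormalized at a fixed fraction of the horizon size, as in
stochastic inflation.

We show in Appendix A that, to all orders in $b$,
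\begin{align}
\langle O_k(\xi)O_{-k}(\xi_0)\rangle\propto
(\xi-\xi_0)^{-\Delta_k-\Delta_{-k}},
\label{2pt}
\end{align}
with a finite coefficient which is independent of the infrared cutoff.
Combining (\ref{scalar}) and (\ref{2pt}), we obtain the generating function
for the entropy change seen by the observer:
\begin{align}
G(k,s)=\langle e^{-kS(s)}e^{kS(0)}\rangle
=C(k)\,e^{\psi(k)s}\,(1-e^{-s})^{\psi(k)+\psi(-k)},
\qquad \psi(k)=-2\Delta_k .
\label{G}
\end{align}
The normalization and the ordering of the operators affect only $C(k)$.
Solving (\ref{KPZ}), we find
\begin{align}
\psi(k)=-\lambda+\sqrt{m^2+v^2\big(k-\tfrac12\big)^2},
\label{psi}
\end{align}
where
\begin{align}
\lambda=\frac{1+b}{b},\qquad v^2=\frac{4\sigma}{b},\qquad
m^2=\lambda^2-\frac{v^2}{4}=\frac{c-1}{6b}.
\label{const}
\end{align}
The last equality uses $(1+b)^2/b=Q^2+\sigma+4$, which follows from
(\ref{bsigma}).
Note that $\psi(k)$ is real for all real $k$.

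The cumulants are defined by $\log G=\sum_n(-k)^n\kappa_n/n!$.
According to (\ref{G}),
\begin{align}
\kappa_n(s)=c_n s+\text{const}+O(e^{-s}),\qquad
c_n=(-1)^n\psi^{(n)}(0).
\label{cum}
\end{align}
No higher power of the infrared logarithm $s$ appears at any loop order.
The first three rates are
\begin{align}
c_1=D,\qquad c_2=2D(1-\theta),\qquad c_3=-12D\theta(1-\theta),
\label{rates}
\end{align}
where
\begin{align}
D=\frac{v^2}{2\lambda}=\frac{2Q^2\epsilon}{(1-\epsilon)(2-\gamma)},\qquad
\theta=\frac{v^2}{4\lambda^2}=\epsilon\,\frac{c-25}{c-1-24\epsilon}.
\label{D}
\end{align}
With (\ref{geo}), the first of them gives the exact decay rate of the Hubble
parameter:
\begin{align}
-\frac{d}{ds}\langle\log H\rangle
=\frac{\epsilon}{1-\epsilon}\sqrt{\frac{c-25}{c-1-24\epsilon}} .
\label{decay}
\end{align}
At a fixed slope, quantum gravity slows the decay.

Let us compare with known limits.
For $c\to\infty$ at fixed $\epsilon$, we get $c_1=2\sigma$ in agreement with
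(\ref{classical}), and $c_2=4Q^2\epsilon$.
The latter can be checked directly.
The linear perturbation at fixed $\tau$ is
$\delta S=\delta\Sigma+\sigma(\delta\ell+\delta\bar\ell)$.
By (\ref{prop}), its variance grows at the rate
$4\sigma-4b\sigma^2=4Q^2\epsilon$, since $b\sigma=\epsilon$ in this limit.
The negative term is the infrared logarithm of the timelike mode.
The sum corresponds to the rate $4/Q^2$ for $f$.
This agrees with the result of \cite{MM} that the gauge-invariant
perturbation of a power-law background is a canonical massless field.

For the slope $\epsilon=1-\gamma_0$ of \cite{KK}, we have $\sigma=\gamma_0$
and
\begin{align}
D=\frac{2\gamma_0}{2-\gamma}=2-\frac{4}{Q^2}+O(Q^{-4}).
\end{align}
The leading term is their entropy generation rate $\dot S=2H$.

Finally, consider pure Liouville gravity, where $\epsilon=0$ and
$\gamma=\gamma_0$.
The construction (\ref{O}) applies to $e^{pf}$, with $-p^2/Q^2$ on the
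right-hand side of (\ref{KPZ}).
For $p=1$ the solution is $1-\Delta=1/\gamma_0$.
The dressed operator is $e^{\phi+f}$, which is a weight $(1,1)$ completion
of $e^{\phi}$.
Its mean grows like $e^{2s}e^{-2\Delta s}\propto(-\tau)^{-2/\gamma_0}$.
This is the expansion law of \cite{KK}, recovered as one moment of a
gauge-invariant field.
However, $\langle f\rangle$ does not drift in this case.
A growing geometric entropy requires $\epsilon>0$.

\section{Entropy production equals the growth of geometric entropy}

From now on, $S$ denotes the change of the geometric entropy since $s=0$.
A stochastic equation for superhorizon modes is determined by matching its
secular growth to that of the field theory \cite{Starobinsky,NNLO}.
Here the matching can be done for all cumulants at once.
In terms of $\psi$, (\ref{KPZ}) reads
\begin{align}
\frac b2\psi^2+(1+b)\psi=2\sigma k(k-1).
\end{align}
In the transform $\int dS\,e^{-kS}\rho(S,s)$, the factor $k$ represents
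$\partial/\partial S$.
At late times, $\psi$ represents $\partial/\partial s$.
We arrive at (\ref{main}), or
\begin{align}
\frac{1}{2\lambda}\frac{\partial^2\rho}{\partial s^2}
+\frac{\partial\rho}{\partial s}
=D\frac{\partial}{\partial S}\Big(\frac{\partial\rho}{\partial S}-\rho\Big).
\label{tel}
\end{align}

Let us verify the matching.
For the initial data $\rho=\delta(S)$ and $\partial_s\rho=0$, the solution
satisfies
\begin{align}
\int dS\,e^{-kS}\rho
=e^{-\lambda s}\Big(\cosh\Omega s+\frac{\lambda}{\Omega}\sinh\Omega s\Big),
\qquad \Omega=\lambda+\psi(k).
\end{align}
The logarithm of the right-hand side is $\psi(k)s$ plus a constant and
exponentially small terms.
So every cumulant of $\rho$ agrees with (\ref{cum}) up to a term which stays
bounded in time.
Bounded terms depend on how the operators are smeared.
This is the precise sense in which (\ref{tel}) is exact.

Equation (\ref{tel}) is the telegraph equation \cite{Kac} with a drift.
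The usual Fokker-Planck equation is recovered when $c\to\infty$ at fixed
$\sigma$, since $\lambda\to\infty$.
All non-Gaussian cumulants are summed by the second time derivative.
Its coefficient is positive because the conformal mode is timelike.
The opposite sign would make the equation elliptic.

The solution, derived in Appendix B, is
\begin{align}
\rho(S,s)=\frac{e^{S/2-\lambda s}}{2}\Big\{
&\delta(S-vs)+\delta(S+vs)\notag\\
&+\frac{\Theta(vs-|S|)}{v}\Big(\lambda I_0(z)+m^2s\frac{I_1(z)}{z}\Big)\Big\},
\label{rho}
\end{align}
where $\Theta$ is the step function, $I_n$ are modified Bessel functions and
\begin{align}
z=m\sqrt{s^2-\frac{S^2}{v^2}} .
\label{z}
\end{align}
It is a nonnegative, normalized distribution for all $c>25$ and
$0<\epsilon<1$.

We can now evaluate the entropy production.
The expression in braces is even in $S$, so
\begin{align}
\rho(S,s)=e^{S}\rho(-S,s).
\label{FT}
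\end{align}
This is a fluctuation theorem of the Gallavotti-Cohen type \cite{GC}.
In the field theory it is the symmetry $\psi(k)=\psi(1-k)$, which comes from
the reflection symmetry of the weight (\ref{weight}).
The only nonzero root of $\psi$ is $k=1$.
Hence no other multiple of the Euclidean entropy (\ref{geo}) could appear in
the exponent of (\ref{FT}).

The entropy produced by a stochastic history is the logarithm of the ratio
of its probability to that of the reversed history \cite{GC}.
We show in Appendix B that this ratio is $e^S$ for every history of the
process (\ref{tel}).
The mean entropy production is therefore the relative entropy
\begin{align}
\int dS\,\rho(S,s)\log\frac{\rho(S,s)}{\rho(-S,s)}
=\langle S\rangle
=\frac{Q^2}{\gamma}\Big\langle\log\frac{H_0^2}{H^2}\Big\rangle .
\label{EP}
\end{align}
It equals the growth of the geometric entropy for every $s$, $c$ and
$\epsilon$.
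Both grow as $Ds$ at late times.

The non-Gaussian cumulants are essential for this equality.
Suppose that we keep the exact drift and variance in (\ref{rates}) and
discard the rest.
The Gaussian distribution obeys
\begin{align}
\log\frac{\rho(S)}{\rho(-S)}=\frac{2c_1}{c_2}S=\frac{S}{1-\theta}.
\end{align}
The error survives even at $c=\infty$, where $\theta=\epsilon$.
So the Gaussian argument for detailed balance fails at first order in the
slow-roll parameter, and the higher cumulants restore it.

There is also a second law.
The process (\ref{tel}) has two velocities $\pm v$, with densities
$\rho_\pm$ and $\rho=\rho_++\rho_-$.
For smooth positive densities with rapid decay, we prove in Appendix B that
\begin{align}
\frac{d}{ds}\Big(\langle S\rangle-\sum_\pm\int dS\,\rho_\pm\log\rho_\pm\Big)
\ge0 .
\label{Hth}
\end{align}
The second term is the analogue of the entropy evaluated in \cite{KK}.
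A Gaussian maximizes the entropy at fixed variance, so this term is at most
$\log2+\frac12\log(2\pi e\kappa_2)$.
It grows no faster than $\frac12\log s$ and cannot follow $Ds$.
This explains the discrepancy in (\ref{KKres}).
The quantity which does follow the geometric entropy is (\ref{EP}).

Let us turn to the von Neumann entropy of all the superhorizon modes.
The light rays which pass the observer between the times $0$ and $s$ go on
to cross one of the two horizons.
We count the physical states which they can carry, at a given change $S$.
As usual for a thermal system, we put them in a periodic box by identifying
the two ends of the interval.
Let $S_{\rm vN}$ be the entropy of the maximally mixed state.
For $|S|<vs$, the Virasoro constraints give
\begin{align}
S_{\rm vN}(S,s)=\sqrt{\frac{c-1}{6}\Big(\frac{s^2}{b}-\frac{S^2}{4\sigma}\Big)}
+O(\log s),
\label{SvN}
\end{align}
as shown in Appendix C.
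This calculation uses neither the two-point function nor (\ref{KPZ}).

Comparing with (\ref{const}), we see that (\ref{SvN}) is precisely the
argument $z$ of the Bessel functions.
Since $\log I_n(z)=z+O(\log z)$, we obtain at fixed $S/s$
\begin{align}
\log\rho(S,s)=S_{\rm vN}(S,s)+\frac S2-\lambda s+O(\log s),
\label{Boltz}
\end{align}
which is (\ref{main2}).
The counting reproduces the functional form of $z$ and both constants $m$
and $v$, including all quantum corrections.
It is an independent check of Section 2.

The term $S/2$ is the average of the geometric entropies at the two ends of
the interval.
The most probable evolution thus maximizes $S_{\rm vN}+S/2$.
This function is strictly concave, and its stationary point is given by
\begin{align}
\frac{mS}{v^2\sqrt{s^2-S^2/v^2}}=\frac12
\quad\Rightarrow\quad
S=\frac{v^2}{2\lambda}s=Ds .
\end{align}
The maximum is $\lambda s$, as the normalization of $\rho$ requires.
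We have recovered the exact decay rate (\ref{decay}).
This gives a quantitative form to the maximum entropy principle advocated in
\cite{KK}.

On the most probable evolution, the superhorizon modes carry
\begin{align}
S_{\rm vN}=\frac{m^2}{\lambda}s=\frac{c-1}{6(2-\gamma)}\,s .
\end{align}
At large $c$, this is the thermal entropy flux $c/12$ through each horizon.
It remains nonzero as $\epsilon\to0$, whereas $D$ vanishes.
So $S_{\rm vN}$ is not itself the geometric entropy, and the two are related
by (\ref{Boltz}).

We finally discuss the fate of the universe.
By (\ref{Boltz}), any fixed deviation of $S/s$ from $D$ has an exponentially
small probability.
A given observer therefore sees $H\to0$ at the rate (\ref{decay}).
The probability that $H$ has not decreased is dominated by $S\simeq0$, and
it falls like $e^{-(\lambda-m)s}$.
On the other hand, the number of horizon-size regions grows like $e^s$.
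The expected number of regions with undiminished $H$ grows exponentially if
and only if $\lambda-m<1$.
By (\ref{const}), this condition is
\begin{align}
\frac{Q^2\epsilon}{1-\epsilon}<3-\gamma .
\label{eternal}
\end{align}
At large $c$ it becomes $dS/ds<4$, the two-dimensional form of the slow-roll
criterion for eternal inflation \cite{Creminelli}.
For the slope of \cite{KK}, the left-hand side is $\gamma_0<1$, so
(\ref{eternal}) holds for every $c>25$.
At large $c$, the expected number of such regions grows like $e^{s/2}$.

\section{Conclusions}

We have obtained the late-time statistics of the Hubble parameter in
two-dimensional quantum gravity with an exponential potential.
The growth of all cumulants is given by (\ref{psi}) to all orders in $1/c$
and for any $0<\epsilon<1$.
Quantum gravity adds a second time derivative to the Fokker-Planck equation
and renormalizes its coefficients.
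The resulting equation produces entropy at exactly the rate at which
$\log Z$ grows.
The link between diffusion and geometric entropy proposed in \cite{KK} thus
holds at all times, once the entropy of the distribution is replaced by the
entropy production.
The von Neumann entropy of the superhorizon modes determines the shape of
the distribution.

We should state the limits of these results.
They rest on the standard conformal gauge quantization at fixed topology,
and we have not addressed effects which are nonperturbative in $1/c$.
The field theory fixes the secular part of the stochastic process, but not
its structure within a single e-fold.
The slope of the potential is an input, and we have not derived
$\epsilon=6/c$ from pure Liouville gravity.
The solution also uses the rotation (\ref{rot}), which is special to
exponential potentials.
It would be interesting to learn whether non-Gaussian corrections restore
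the entropy balance in the same way for other potentials and in four
dimensions.

\appendix

\section{Two-point function of the dressed operators}

We derive (\ref{2pt}) by applying the zero-mode argument of \cite{DDK} to a
light ray.
The same KPZ exponents govern the dependence on the affine coordinate in the
light-cone gauge \cite{KPZ,BK}.

We use the residual translation of $u$ to put the earlier operator at $u=0$.
The integral over the additive constant in $A$ removes one of the two delta
functions in (\ref{O}).
With $d=\xi-\xi_0>0$, the correlator is proportional to
\begin{align}
W_k(d)=\int_0^\infty dU\int d\ell_0\,e^{\nu\ell_0}
\Big\langle V_k(U)V_{-k}(0)\,
\delta\Big(d-\int_0^Udu\,V_0(u)\Big)\Big\rangle .
\end{align}
Here $\ell=\ell_0+\tilde\ell$, and the bracket is the average over nonzero
modes.
The weight of the constant mode $\ell_0$ is exponential because the action
is linear in it.
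The number $\nu$ does not depend on $k$.
The constant mode of $\Sigma$ cancels between the two operators.

Let $x_\pm=1-\Delta_{\pm k}$ and $M=\int_0^Udu:\!e^{\tilde\ell}\!:$.
The $\ell_0$ integral gives
\begin{align}
W_k(d)=d^{-n-1}\int_0^\infty dU\,
\langle\tilde V_k(U)\tilde V_{-k}(0)M^n\rangle,\qquad
n=-\nu-x_+-x_- .
\end{align}
Since $O_0=1$, the function $W_0$ cannot depend on $d$.
This fixes $\nu=-1$, so that
\begin{align}
n+x_++x_-=1,\qquad n+1=\Delta_k+\Delta_{-k}.
\label{charge}
\end{align}
This is the exponent in (\ref{2pt}).

We must still check that the coefficient contains no divergence which could
change the exponent.
Let us first regard $n$ as an independent nonnegative integer.
By (\ref{prop}), the bracket equals $U^{g}J_n$ up to a constant ordering
factor, where
\begin{align}
J_n&=\int_{[0,1]^n}\prod_i du_i\,u_i^{2bx_-}(1-u_i)^{2bx_+}
\prod_{i<j}|u_i-u_j|^{2b},\\
g&=n+2\sigma k^2+b\big\{(n+x_++x_-)^2-n-x_+^2-x_-^2\big\}.
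\end{align}
Each coefficient in the expansion of $J_n$ in $b$ is a convergent integral
of a product of logarithms.

For general $n$, perturbation theory defines $M^n$ by the binomial series in
$M/U-1$.
The $r$th power of this quantity contributes only at order $b^{r/2}$ or
higher.
At each order in $b$, the result is therefore $U^n$ times a polynomial in
$n$.
It is determined by its values at the integers, and so it is finite.

We now impose (\ref{charge}).
The infrared cutoff enters a free-field correlator only through the total
charge $n+x_++x_-$.
This equals one for every $k$, so the cutoff cancels in $W_k/W_0$.
Adding the weight-one conditions for $V_k$ and $V_{-k}$, we get
\begin{align}
b(x_+^2+x_-^2)=2+2\sigma k^2-(1-b)(1-n).
\end{align}
It follows that $g=-1$ for every $k$.
The remaining integral $\int dU/U$ is the volume of the residual dilatations
of $u$, and it also cancels in $W_k/W_0$.
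The normalized correlator is thus $d^{-\Delta_k-\Delta_{-k}}$ times a finite
constant, to all orders in $b$.

\section{Telegraph equation and its entropy balance}

The solution of (\ref{tel}) and its random walk representation are standard
\cite{Kac,BNO}.
We substitute $\rho=e^{S/2-\lambda s}K$ and use $2\lambda D=v^2$.
This gives
\begin{align}
(\partial_s^2-v^2\partial_S^2)K=m^2K,\qquad
K|_{s=0}=\delta(S),\qquad \partial_sK|_{s=0}=\lambda\delta(S).
\end{align}
The solution with initial value $0$ and initial derivative $\delta(S)$ is
$E=\Theta(vs-|S|)I_0(z)/2v$.
Hence $K=(\partial_s+\lambda)E$, which is (\ref{rho}).

Consider a walker with velocity $dS/ds=\pm v$.
It switches into the state $\pm$ at the rate
\begin{align}
r_\pm=\lambda\pm\frac v2 .
\end{align}
Both rates are positive, since $\lambda>0$ and $r_+r_-=m^2>0$.
The densities obey
\begin{align}
\partial_s\rho_\pm\pm v\,\partial_S\rho_\pm=\pm(r_+\rho_--r_-\rho_+).
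\label{two}
\end{align}
For $\rho=\rho_++\rho_-$ and $j=v(\rho_+-\rho_-)$, these equations read
\begin{align}
\partial_s\rho+\partial_Sj=0,\qquad
\partial_sj+2\lambda j=v^2(\rho-\partial_S\rho).
\end{align}
Eliminating $j$ gives (\ref{tel}).
The solution (\ref{rho}) corresponds to equal probabilities for the two
initial velocities.

Take a history which spends the times $s_\pm$ in the states $\pm$ and makes
$n_\pm$ switches into them.
Its probability density is
\begin{align}
\tfrac12\,r_+^{n_+}r_-^{n_-}e^{-r_-s_+-r_+s_-}.
\end{align}
Time reversal inverts both the order of events and the velocities.
It leaves $n_\pm$ unchanged and exchanges $s_+$ with $s_-$.
The ratio of the two probabilities is
\begin{align}
e^{(r_+-r_-)(s_+-s_-)}=e^{v(s_+-s_-)}=e^{S}.
\end{align}

To prove (\ref{Hth}), we put $w=\rho_+/\rho_-$.
The transport terms in (\ref{two}) contribute total derivatives to the
change of $\rho_\pm\log\rho_\pm$.
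We also have $d\langle S\rangle/ds=(r_+-r_-)\int dS\,(\rho_+-\rho_-)$.
The left-hand side of (\ref{Hth}) is therefore
\begin{align}
\int dS\,\rho_-\big\{r_+(w-1-\log w)+r_-(w\log w-w+1)\big\}.
\end{align}
Both terms are nonnegative for $w>0$.

\section{Physical states at the horizon}

We consider one chirality.
The rays in question have $\tau_0<A<e^{-s}\tau_0$.
We identify the two ends and choose $u$ to have period $2\pi$:
\begin{align}
\ell(u+2\pi)=\ell(u)-s,\qquad \Sigma_+(u+2\pi)=\Sigma_+(u)+y .
\end{align}
The other chirality has the same $s$ and a winding $\bar y$.
By (\ref{free}), $L$ is periodic along the worldline of the observer.
Hence (\ref{rot}) gives $S=y+\bar y$.
We take the spectator scalars to be periodic and the fermions to be
antiperiodic.

A chiral boson with propagator $-2\kappa\log u$, winding $y$ and central
charge $c'$ has the lowest weight $(c'-1)/24+y^2/(16\pi^2\kappa)$.
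In our case,
\begin{align}
h_\ell=-\frac{Q^2+\sigma}{4}-\frac{s^2}{16\pi^2b},\qquad
h_\Sigma=\frac{\sigma}{4}+\frac{y^2}{16\pi^2\sigma}.
\end{align}
For $c_L<1$, all zeros of the Kac determinant lie at $h\ge(c_L-1)/24$.
Since $h_\ell$ is below this bound, the Fock space of $\ell$ is an
irreducible Verma module.
The field $\Sigma_+$ and the spectators form a unitary module with positive
weights and central charge $26-c_L>25$.
It is a direct sum of irreducible Verma modules.

We use the following result of \cite{FGZ}.
Take the product of two irreducible Verma modules whose central charges add
up to $26$.
Its relative BRST cohomology is one-dimensional if the lowest weights add up
to one, and it vanishes otherwise.
The physical states therefore correspond to the primaries of $\Sigma_+$ and
the spectators at the level
\begin{align}
N=1-h_\ell-h_\Sigma
=\frac{c-1}{24}+\frac{1}{16\pi^2}\Big(\frac{s^2}{b}-\frac{y^2}{\sigma}\Big).
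\label{level}
\end{align}

The generating function of these primaries is the full character multiplied
by $\prod_j(1-q^j)$.
This factor cancels the oscillators of $\Sigma_+$.
The number of physical states is thus the number $d_N$ of spectator
oscillator states at level $N$.
Its growth is given by the Hardy-Ramanujan-Cardy formula \cite{Cardy}:
\begin{align}
\log d_N=2\pi\sqrt{\frac{(c-1)N}{6}}+O(\log N)
=\frac12\sqrt{\frac{c-1}{6}\Big(\frac{s^2}{b}-\frac{y^2}{\sigma}\Big)}
+O(\log s).
\end{align}

Since $N$ is discrete, we specify $S$ within a window of fixed width.
At $S=0$, where the allowed values of $y$ are sparsest, their spacing is
still bounded independently of $s$.
The number of allowed pairs $(y,\bar y)$ is at most a power of $s$.
So the largest term determines the entropy up to $O(\log s)$.
The square root is concave in $y$, and the maximum is at $y=\bar y=S/2$.
Adding the two chiralities gives (\ref{SvN}).
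A relation between a Cardy-like formula and the KPZ equation was noticed for
three-dimensional de Sitter space in \cite{KV}.

\begin{thebibliography}{99}

\bibitem{Polyakov}
A.~M.~Polyakov, Nucl.\ Phys.\ B {\bf 797} (2008) 199.

\bibitem{TW}
N.~C.~Tsamis and R.~P.~Woodard, Nucl.\ Phys.\ B {\bf 474} (1996) 235.

\bibitem{Starobinsky}
A.~A.~Starobinsky, Lect.\ Notes Phys.\ {\bf 246} (1986) 107;
A.~A.~Starobinsky and J.~Yokoyama, Phys.\ Rev.\ D {\bf 50} (1994) 6357.

\bibitem{GH}
G.~W.~Gibbons and S.~W.~Hawking, Phys.\ Rev.\ D {\bf 15} (1977) 2738, 2752.

\bibitem{KPZ}
V.~G.~Knizhnik, A.~M.~Polyakov and A.~B.~Zamolodchikov,
Mod.\ Phys.\ Lett.\ A {\bf 3} (1988) 819.

\bibitem{DDK}
F.~David, Mod.\ Phys.\ Lett.\ A {\bf 3} (1988) 1651;
J.~Distler and H.~Kawai, Nucl.\ Phys.\ B {\bf 321} (1989) 509.

\bibitem{KK}
H.~Kitamoto and Y.~Kitazawa, ``Entropy generation at the horizon diffuses
cosmological constant in 2D de Sitter space,'' arXiv:1902.06571.

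\bibitem{KKM}
H.~Kitamoto, Y.~Kitazawa and T.~Matsubara, ``de Sitter duality and
logarithmic decay of dark energy,'' Phys.\ Rev.\ D {\bf 101} (2020) 023504.

\bibitem{ABM}
D.~Anninos, T.~Bautista and B.~M\"uhlmann, ``The two-sphere partition
function in two-dimensional quantum gravity,'' arXiv:2106.01665.

\bibitem{AHK}
D.~Anninos, T.~Hertog and J.~Karlsson, ``Quantum Liouville cosmology,''
arXiv:2512.15969.

\bibitem{MM}
E.~J.~Martinec and W.~E.~Moore, ``Modeling quantum gravity effects in
inflation,'' arXiv:1401.7681.

\bibitem{Moore}
W.~E.~Moore, ``Primordial fluctuations in extended Liouville theory,''
arXiv:1411.2612.

\bibitem{LW}
M.~Li and Y.~Wang, ``A stochastic measure for eternal inflation,''
arXiv:0706.1691.

\bibitem{TolleyWyman}
A.~J.~Tolley and M.~Wyman, ``Stochastic tunneling for strongly non-Gaussian
inflationary theories,'' arXiv:0809.1100.

\bibitem{CGP}
T.~Cohen, D.~Green and A.~Premkumar, ``Large deviations in the early
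universe,'' arXiv:2212.02535.

\bibitem{GGP}
D.~Green, K.~Gupta and A.~Premkumar, ``The quantum mechanics of rare events:
from quantum walks to stochastic inflation,'' arXiv:2608.06319.

\bibitem{CIM}
J.~Cotler, V.~Ivo and J.~Maldacena, ``Renormalization in Liouville gravity
and stochastic inflation,'' arXiv:2608.26244.

\bibitem{CST}
A.~R.~Cooper, L.~Susskind and L.~Thorlacius,
Nucl.\ Phys.\ B {\bf 363} (1991) 132.

\bibitem{ST}
C.~Schmidhuber and A.~A.~Tseytlin, ``On string cosmology and the RG flow in
2d field theory,'' arXiv:hep-th/9404180.

\bibitem{Free}
T.~L.~Curtright and C.~B.~Thorn, Phys.\ Rev.\ Lett.\ {\bf 48} (1982) 1309;
J.-L.~Gervais and A.~Neveu, Nucl.\ Phys.\ B {\bf 209} (1982) 125;
J.~Teschner, Class.\ Quant.\ Grav.\ {\bf 18} (2001) R153.

\bibitem{NNLO}
T.~Cohen, D.~Green, A.~Premkumar and A.~Ridgway, ``Stochastic inflation at
NNLO,'' arXiv:2106.09728.

\bibitem{Kac}
S.~Goldstein, Quart.\ J.\ Mech.\ Appl.\ Math.\ {\bf 4} (1951) 129;
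M.~Kac, Rocky Mountain J.\ Math.\ {\bf 4} (1974) 497.

\bibitem{GC}
G.~Gallavotti and E.~G.~D.~Cohen, Phys.\ Rev.\ Lett.\ {\bf 74} (1995) 2694;
J.~L.~Lebowitz and H.~Spohn, J.\ Stat.\ Phys.\ {\bf 95} (1999) 333.

\bibitem{Creminelli}
P.~Creminelli, S.~Dubovsky, A.~Nicolis, L.~Senatore and M.~Zaldarriaga,
``The phase transition to eternal inflation,'' arXiv:0802.1067.

\bibitem{BK}
A.~Bilal and I.~I.~Kogan, ``Gravitationally dressed conformal field theory
and emergence of logarithmic operators,'' arXiv:hep-th/9407151.

\bibitem{BNO}
L.~Beghin, L.~Nieddu and E.~Orsingher,
J.\ Appl.\ Math.\ Stoch.\ Anal.\ {\bf 14} (2001) 11.

\bibitem{FGZ}
B.~L.~Feigin, Russ.\ Math.\ Surveys {\bf 39} (1984) 155;
I.~B.~Frenkel, H.~Garland and G.~J.~Zuckerman,
Proc.\ Nat.\ Acad.\ Sci.\ {\bf 83} (1986) 8442.

\bibitem{Cardy}
G.~H.~Hardy and S.~Ramanujan, Proc.\ London Math.\ Soc.\ {\bf 17} (1918) 75;
J.~L.~Cardy, Nucl.\ Phys.\ B {\bf 270} (1986) 186.

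\bibitem{KV}
D.~Klemm and L.~Vanzo, ``De Sitter gravity and Liouville theory,''
arXiv:hep-th/0203268.

\end{thebibliography}

\end{document}
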